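# Creation of Many Black Holes During Inflation: Sharp Bounds Without Spherical Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

The known rates for the creation of neutral, non-rotating black holes in de Sitter space come from spherically symmetric instantons. Static solutions with arbitrarily many black holes have recently been shown to exist, and their metrics are not known in closed form. We bound the semiclassical creation rate $\Gamma$ for all such solutions, assuming no spatial symmetry and no smallness of the masses. If the black holes lie inside a cosmological horizon and have total entropy $S_b$, then $\Gamma\le e^{-S_b}$. Equality holds only for the Nariai instanton, where it gives the Bousso–Hawking rate $e^{-\pi/\Lambda}$.

We also prove a bound involving the horizon temperatures, which is saturated precisely by the Schwarzschild–de Sitter family. Every static vacuum configuration of black holes is shown to be suppressed, even if it has no cosmological horizon. We then include a static inflaton field and magnetic charges.

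## 1 Introduction

During inflation the vacuum energy acts as a cosmological constant $\Lambda$, and black holes can appear spontaneously. Semiclassically, one compares the action $I$ of a Euclidean solution containing the black holes with the action of the four-sphere, $I_{\rm dS}=-S_{\rm dS}=-3\pi/\Lambda$. Up to a prefactor, the creation rate is

$$\Gamma=\exp[-(I-I_{\rm dS})]. \tag{1.1}$$

Bousso and Hawking [1] obtained this prescription from the no boundary proposal. They assumed spherical symmetry, in which case the only regular instanton with neutral black holes is the Nariai solution [2], and found $\Gamma=e^{-\pi/\Lambda}$. The prefactor and the fate of the black holes have since been studied in detail [3, 4]. Smaller black holes are described by solutions with conical singularities, which are interpreted as constrained instantons [5–8]. For the Schwarzschild–de Sitter family they give

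$$\Gamma=\exp\left(-\sqrt{S_bS_c}\right), \tag{1.2}$$

where $S_b$ and $S_c$ are the entropies of the black hole and cosmological horizons. We count the Nariai solution as the member of this family with $S_b=S_c=\pi/\Lambda$.

There are many more static solutions than these. Black hole binaries were found numerically in Ref. [9], and solutions with several black holes inside a cosmological horizon have now been constructed rigorously [10, 11]. There are also infinitely many regular static instantons, on connected sums of copies of $S^2\times S^2$ [12, 13]. Each of these solutions is a possible channel for black hole creation. Eq. (1.2) does not tell us how strongly they are suppressed.

The known area inequalities do not settle this question. Those of Refs. [14, 15] control a weighted mean of the horizon areas, whereas the rate depends on their sum. Those of Refs. [16, 17] concern individual horizons. Maeda et al. [18] bounded the total entropy by $S_{\rm dS}$, assuming cosmic censorship and de Sitter asymptotics, but this gives no exponent. Rocha de Farias [19] has related the areas of horizons to their stability. Closest to our approach is the work of Wang and Wang [20], who used an inequality of Brendle [21] to relate the two horizons of a static solution.

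In this paper we consider an arbitrary compact static vacuum solution with horizons $H_0,\dots,H_N$, where $N\ge1$. Their areas are $A_i$ and their surface gravities $\kappa_i$. We single out $H_0$ and write

$$S_c=\frac{A_0}{4},\qquad S_b=\sum_{i\ge1}\frac{A_i}{4},\qquad s=\frac{S_b}{S_c},\qquad \vartheta=\frac{\sum_{i\ge1}\kappa_iA_i}{\kappa_0\sum_{i\ge1}A_i}.$$

Thus $\vartheta$ is the mean temperature of the other horizons in units of the temperature of $H_0$. We shall prove three results. First, $\Gamma<1$ in all cases. Second, for any choice of $H_0$,

$$\Gamma\le e^{-\gamma S_b},\qquad \gamma=\frac{2(\vartheta+\sqrt s)}{1+\vartheta s}-1. \tag{1.3}$$

Equality holds precisely for the Schwarzschild–de Sitter family, where it reproduces Eq. (1.2). Third, if $H_0$ is a cosmological horizon, as defined in Sec. 2, the temperatures can be eliminated:

$$\Gamma\le e^{-S_b},\qquad\text{that is,}\qquad A_0+2\sum_{i\ge1}A_i\le\frac{12\pi}{\Lambda}. \tag{1.4}$$

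Here equality holds only for the Nariai solution. The rate of Ref. [1] is therefore the extreme case of a bound valid for any number, shape and arrangement of static black holes. To our knowledge, (1.3) and (1.4) are new.

We estimate the volume of the instanton in two ways. One adapts Bishop's comparison argument [22]. The other follows light rays in the optical metric, a method used for static spaces by Galloway [23], Reiris [24], Brendle [21], and Borghini and Fogagnolo [25]. The rays leaving one horizon must cover all the others, and this gives (1.3). Bishop's argument, centred on a black hole horizon, shows that the black hole cannot be too cold. This is the information needed to pass from (1.3) to (1.4).

Sec. 2 describes the instantons and their action. We prove the three results in Sec. 3.1, add an inflaton in Sec. 3.2, and discuss applications in Sec. 3.3. Magnetic charges are treated in Sec. 4, and Sec. 5 states what remains open. The case of equality is completed in the Appendix. We use Planck units.

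## 2 Static Instantons

The Euclidean metrics we consider have the form

$$ds^2=V^2d\tau^2+g_{ij}dx^idx^j,$$

where $g$ is a smooth metric on a compact connected three-manifold $\mathcal M$ with boundary. The function $V$ is positive in the interior and vanishes on the boundary, whose components are the horizons. The vacuum Einstein equations with $\Lambda>0$ read

$$VR_{ij}=\nabla_i\nabla_jV+\Lambda Vg_{ij},\qquad \Delta V=-\Lambda V. \tag{2.1}$$

They imply that $g$ has scalar curvature $R=2\Lambda$. Each horizon is totally geodesic, and $\kappa_i=|\nabla V|$ is a positive constant on it.

We assume as usual that the four-metric is smooth at $H_i$ when $\tau$ has period $2\pi/\kappa_i$. Two copies of $\mathcal M$ then join along the horizons to form a smooth closed manifold. This double is the surface on which the Lorentzian universe nucleates.

Integrating the second equation in (2.1) gives the Smarr relation

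$$\Lambda W=\sum_{i=0}^N\kappa_iA_i=\kappa_0A_0(1+\vartheta s),\qquad W\equiv\int_{\mathcal M}V. \tag{2.2}$$

If $\tau$ has period $\beta$, the four-volume is $\beta W$ and the deficit angle at $H_i$ is $2\pi-\beta\kappa_i$. One obtains the standard action [6, 8]

$$I=-\frac{\Lambda\beta W}{8\pi}-\sum_i\frac{A_i(2\pi-\beta\kappa_i)}{8\pi}=-\frac14\sum_iA_i,$$

which is independent of $\beta$. The instanton can be made regular if all the $\kappa_i$ agree. Otherwise we treat it as a constrained instanton. In both cases Eq. (1.1) becomes

$$\ln\Gamma=S_c+S_b-S_{\rm dS}=-S_c(z-1-s),\qquad z\equiv\frac{12\pi}{\Lambda A_0}. \tag{2.3}$$

We take this as the definition of $\Gamma$. No further approximation will be made in bounding it.

We also need to recognise a cosmological horizon without using symmetry. Let a surface have unit normal $\nu$, second fundamental form $K_{ab}$, mean curvature $h$ and Laplacian $D^2$. If it moves with normal speed $f$, then

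$$\dot h=-D^2f-(K_{ab}K^{ab}+R_{\nu\nu})f. \tag{2.4}$$

On $H_0$ the Gauss equation turns the right hand side into $(-D^2+\mathcal K-R/2)f$, where $\mathcal K$ is the Gauss curvature. Let $\mu$ be the lowest eigenvalue of this operator and $\psi>0$ its eigenfunction. A constant trial function and the Gauss–Bonnet theorem give

$$\mu\le\frac{4\pi}{A_0}-\Lambda=\frac{\Lambda}{3}(z-3). \tag{2.5}$$

Equality requires that $H_0$ be a sphere and that $\psi$, and hence $\mathcal K$, be constant.

We call $H_0$ *cosmological* if $\mu\le0$, so that it is not a strictly stable minimal surface. This includes every horizon of area at least $4\pi/\Lambda$. It also includes the outer horizons of the solutions in Ref. [11].

## 3 Creation of Neutral Black Holes

### 3.1 Constant Vacuum Energy

#### 3.1.1 Geodesics from a point on a horizon

Choose a point $p$ on any horizon $H_k$. A shortest path in $\mathcal M$ from $p$ to an interior point is also shortest in the double, so it is a smooth geodesic. It cannot be tangent to the boundary anywhere, since it would then remain in the boundary. It therefore leaves $p$ at an angle $\alpha<\pi/2$ to the inward normal and stays in the interior.

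Let $r$ be the length along this geodesic, and $j$ the area per unit solid angle of the geodesic spheres about $p$. Put $h=j'/j$ and $\eta=V'/V$. Before the cut point, Eqs. (2.4) and (2.1) give

$$h'\le-\tfrac12h^2-R_{rr},\qquad \eta'=R_{rr}-\Lambda-\eta^2.$$

The unknown curvature cancels in the sum. Since $\frac12h^2+\eta^2=\frac13(h+\eta)^2+\frac16(h-2\eta)^2$, we find

$$(h+\eta)'\le-\tfrac13(h+\eta)^2-\Lambda. \tag{3.1}$$

Thus $u=(Vj)^{1/3}$ obeys $u''\le-u/L^2$, where $L=\sqrt{3/\Lambda}$. Near $p$ we have $u\simeq(\kappa_k\cos\alpha)^{1/3}r$. By Sturm comparison, $r\le\pi L$ and

$$Vj\le\kappa_k\cos\alpha\;L^3\sin^3(r/L). \tag{3.2}$$

Up to their cut points, these geodesics cover $\mathcal M$ except for a set of measure zero. The integral of $\cos\alpha$ over the inward directions is $\pi$, and the radial integral is at most $4L^4/3$. Hence

$$W\le\frac{12\pi\kappa_k}{\Lambda^2}\qquad\text{for every }k. \tag{3.3}$$

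The period of $\tau$ has played no role, so conical singularities do not affect this bound.

The inequality is strict when there is more than one horizon. To see this, let $r_1\le\pi L$ be the distance from $p$ to the nearest other horizon. If $r_1=\pi L$, a collar of width $\epsilon$ about that horizon would lie in the region $r\ge\pi L-\epsilon$. The integral of $V$ over the collar is a positive multiple of $\epsilon^2$ to leading order, but (3.2) would make it $O(\epsilon^4)$. So $r_1<\pi L$. The shortest geodesic to that horizon meets it orthogonally. An open set of neighbouring geodesics therefore also ends before $r=\pi L$, and (3.3) is strict.

Now take $H_k$ to be the coldest horizon. Eqs. (2.2) and (3.3) give

$$\kappa_k\sum_iA_i\le\sum_i\kappa_iA_i<\frac{12\pi\kappa_k}{\Lambda}.$$

Thus $S_c+S_b<S_{\rm dS}$, which is our first result, $\Gamma<1$.

#### 3.1.2 Light rays from a horizon

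Let $H_0$ be any horizon. Displace it into $\mathcal M$ by the normal distance $\delta\,\psi$, with $\delta$ small, and call the resulting surface $\Sigma_0$. On this surface

$$h=\delta\mu\psi+O(\delta^2),\qquad V=\delta\kappa_0\psi+O(\delta^2).$$

The eigenfunction cancels in the ratio. So $h/V\le c_\delta$ on $\Sigma_0$, where the constant $c_\delta$ tends to $\mu/\kappa_0$ as $\delta\to0$.

On the side of $\Sigma_0$ away from $H_0$, let $t$ be the distance from $\Sigma_0$ in the optical metric $g/V^2$. Since $V$ vanishes linearly at the other horizons, they lie at $t=\infty$ and the optical metric is complete. Every interior point of this region therefore lies on a minimising optical geodesic, or ray, which leaves $\Sigma_0$ orthogonally.

In the metric $g$, the wavefronts $\Sigma_t$ move with normal speed $V$. We put $f=V$ in Eq. (2.4) and use

$$D^2V=\Delta V-\nabla_\nu\nabla_\nu V-h\,\partial_\nu V,\qquad \partial_tV=V\partial_\nu V.$$

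Along each ray, before its cut point, this gives

$$\partial_t\!\left(\frac hV\right)=-K_{ab}K^{ab}-Q,\qquad Q\equiv R_{\nu\nu}+\frac{\Delta V-\nabla_\nu\nabla_\nu V}{V}. \tag{3.4}$$

In vacuum $Q=0$, but we shall use only $Q\ge0$.

Write the area element of $\Sigma_t$ as $y^2dA$, where $dA$ is that of $\Sigma_0$. On each ray define the affine parameter $\ell$ by $d\ell=V^2dt$. Then

$$\frac hV=\frac2y\frac{dy}{d\ell},\qquad V\,d{\rm vol}=y^2\,d\ell\,dA.$$

Since $K_{ab}K^{ab}\ge h^2/2$, Eq. (3.4) says that $y$ is concave in $\ell$. Initially $y=1$ and $dy/d\ell\le c_\delta/2$, so this bound on the slope persists.

Stop each ray at $t=T$ or at its cut point, whichever comes first, and let $y_e\ge0$ be the final value of $y$. For either sign of $c_\delta$,

$$y_e^3-1=\int3y^2\frac{dy}{d\ell}\,d\ell\le\frac{3c_\delta}{2}\int y^2d\ell.$$

The cut locus has measure zero, so integration over $\Sigma_0$ yields

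$$\int_{\Sigma_0}y_e^3\,dA-|\Sigma_0|\le\frac{3c_\delta}{2}\int_{0<t<T}V, \tag{3.5}$$

where bars denote area. By the coarea formula, for almost every $T$ the cut locus meets $\Sigma_T$ in a set of zero area. For these $T$ we have $\int y_e^2\,dA\ge|\Sigma_T|$. Hölder's inequality then gives

$$\int_{\Sigma_0}y_e^3\,dA\ge|\Sigma_T|^{3/2}\,|\Sigma_0|^{-1/2}. \tag{3.6}$$

It remains to bound the area of the late wavefronts from below. Take collars of small width $\epsilon$ about $H_1,\dots,H_N$, and let $T$ exceed the maximum of $t$ outside them. Along each normal segment through a collar, $t$ runs from a value below $T$ to infinity. Every such segment therefore meets $\Sigma_T$. The normal projection maps $\Sigma_T$ onto all $N$ horizons, and it increases areas by at most a factor $1+O(\epsilon)$. Hence

$$\liminf_{T\to\infty}|\Sigma_T|\ge\sum_{i\ge1}A_i=sA_0.$$

We insert this in (3.5) and (3.6), and let first $T\to\infty$ and then $\delta\to0$. The result is

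$$\frac{3\mu}{2\kappa_0}\,W\ge A_0\left(s^{3/2}-1\right). \tag{3.7}$$

In particular, $s\le1$ if $H_0$ is cosmological. Such a horizon has at least as much area as all the others together.

#### 3.1.3 The creation rate

Substituting (2.2) and (2.5) into (3.7), we obtain

$$z\ge3-\frac{2(1-s^{3/2})}{1+\vartheta s}=1+s+\gamma s. \tag{3.8}$$

By Eq. (2.3), this is the bound (1.3).

If equality holds in (3.8), it holds in (2.5), and $H_0$ is a round sphere. We show in the Appendix that the solution then belongs to the Schwarzschild–de Sitter family. Conversely, in that family the horizon radii satisfy $r_b^2+r_br_c+r_c^2=L^2$, and one finds

$$z=1+\sqrt s+s,\qquad \vartheta=\vartheta_*(s)\equiv\frac{1+2\sqrt s}{\sqrt s\,(2+\sqrt s)},\qquad \gamma=\frac1{\sqrt s}. \tag{3.9}$$

So (3.8) is saturated, and the second result is proved.

To eliminate $\vartheta$, we apply (3.3) at each black hole horizon. With (2.2) it reads $\kappa_k\ge\kappa_0(1+\vartheta s)/z$. Averaging over $k\ge1$ with weights $A_k$ gives $\vartheta\ge(1+\vartheta s)/z$, and therefore

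$$\frac1{1+\vartheta s}=1-\frac{\vartheta s}{1+\vartheta s}\le1-\frac sz.$$

Now let $H_0$ be cosmological, so that $0<s\le1$. Eq. (3.8) then implies

$$z\ge F(z)\equiv3-2\left(1-s^{3/2}\right)\left(1-\frac sz\right). \tag{3.10}$$

The function $F$ is non-increasing in $z$, and direct substitution shows that

$$F(1+2s)=1+2s+\frac{2s^{3/2}(1-\sqrt s)^2}{1+2s}. \tag{3.11}$$

Suppose that $z\le1+2s$. Then

$$z\ge F(z)\ge F(1+2s)\ge1+2s,$$

so equality holds throughout, and (3.11) forces $s=1$. We conclude that $z\ge1+2s$ in every case, or

$$S_c+2S_b\le\frac{3\pi}{\Lambda}. \tag{3.12}$$

This is the bound (1.4). Equality requires $s=1$ and $z=3$. Then (3.8) is saturated too, and the solution is the member of the Schwarzschild–de Sitter family with equal horizons, namely the Nariai solution. This completes the proof of the third result.

### 3.2 Inflaton Potential

Let the vacuum energy now come from a static scalar field $\phi$ with an arbitrary potential $U$, and put $\Lambda(\phi)=8\pi U(\phi)$. The field need not be homogeneous. Suppose that its vacuum energy on the instanton lies in the range

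$$0<\Lambda_-\le\Lambda(\phi)\le\Lambda_+=\rho\Lambda_-,$$

and that the value $\Lambda_0$ in the de Sitter background lies in the same range.

In Eqs. (2.1), $\Lambda$ becomes $\Lambda(\phi)$, and the first equation acquires the term $8\pi V\nabla_i\phi\nabla_j\phi$ on the right. The action is still $-\sum A_i/4$, and the Smarr relation becomes

$$\sum_i\kappa_iA_i=\int_{\mathcal M}\Lambda(\phi)V\le\Lambda_+W.$$

The gradient energy has the favourable sign in each of our estimates. It adds $-8\pi\phi'^2$ to the right of (3.1). It also gives $Q=8\pi(\partial_\nu\phi)^2$ and $R=2\Lambda(\phi)+8\pi|\nabla\phi|^2$. Hence (3.7) is unchanged, while (2.5) and (3.3) hold with $\Lambda_-$ in place of $\Lambda$.

Define $z=12\pi/(\Lambda_-A_0)$ and $w=\Lambda_-W/(\kappa_0A_0)$. The estimates become

$$(z-3)w\ge-2(1-s^{3/2}),\qquad \vartheta\ge\frac wz,\qquad \rho w\ge1+\vartheta s.$$

The last two give $1/w\le\rho-s/z$. If $H_0$ is cosmological, the first then gives $z\ge F(z)-2(\rho-1)$. Either $z>1+2s$, or else $F(z)\ge1+2s$ by (3.11). In both cases $z\ge1+2s-2(\rho-1)$, that is,

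$$(3-2\rho)S_c+2S_b\le\frac{3\pi}{\Lambda_-}. \tag{3.13}$$

The Smarr relation and (3.3) with $k=0$ also give $S_c\le3\pi\rho/\Lambda_-$. Using $\Lambda_0\le\rho\Lambda_-$, we arrive at

$$\ln\Gamma=S_c+S_b-\frac{3\pi}{\Lambda_0}\le-S_b+\frac{9\pi\rho(\rho-1)}{\Lambda_-}. \tag{3.14}$$

The correction is controlled by the variation of the potential over the instanton, and it does not grow with the number of black holes.

The rolling inflaton of Ref. [1] leads to saddle points which are slightly complex and not exactly static. To leading order in slow roll, they are solutions with the fixed cosmological constant $\Lambda_{\rm eff}(\phi_0)$. Our bounds apply to a rolling field in that same approximation.

### 3.3 Discussion

According to (1.4), creating black holes of total entropy $S_b$ inside a cosmological horizon costs at least a factor $e^{-S_b}$, however the entropy is divided among them. The coefficient of $S_b$ cannot be increased, because the Nariai instanton attains it. Since $S_b\le S_c$, Eq. (3.12) also gives

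$$\sum_{i\ge1}A_i\le\frac{4\pi}{\Lambda}. \tag{3.15}$$

The familiar limit on the area of one black hole [16] thus applies to all of them together, and only the Nariai solution reaches it.

For hot black holes, (1.3) is much stronger than (1.4). When $s\le1$, the exponent $\gamma$ is non-decreasing in $\vartheta$. Eq. (3.9) therefore shows that

$$\Gamma\le\exp\left(-\sqrt{S_bS_c}\right)\qquad\text{if } s\le1\text{ and }\vartheta\ge\vartheta_*(s). \tag{3.16}$$

Consider, for example, the solutions of Ref. [11] with $N\ge2$ small black holes of masses $m_i$ in de Sitter space. As the masses tend to zero with fixed ratios, $\vartheta/\vartheta_*$ tends to $\sum m_i/(\sum m_i^2)^{1/2}>1$, so (3.16) applies. In the same limit $\gamma S_b\simeq2\vartheta S_b\simeq\sum m_i/T_c$, where $T_c=\kappa_0/2\pi$. The bound (1.3) then reduces to the expected Boltzmann factor.

Eq. (1.3) can also be used when there is no cosmological horizon. The first of the new regular instantons in Ref. [13] has three horizons of equal area, so that $s=2$ and $\vartheta=1$. Eq. (3.8) bounds its entropy by $9S_{\rm dS}/(7+4\sqrt2)$. Without knowing the metric, we find $\Gamma<e^{-0.86\,\pi/\Lambda}$.

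## 4 Magnetically Charged Black Holes

We return to fixed $\Lambda$ and add a static magnetic field $B_i$. We continue to assume that all surface gravities are non-zero. The field equations are

$$VR_{ij}=\nabla_i\nabla_jV+V\left[(\Lambda+B^2)g_{ij}-2B_iB_j\right],\qquad \Delta V=-(\Lambda-B^2)V.$$

The bulk action is $-(\beta/8\pi)\int(\Lambda-B^2)V$, so Eq. (2.3) still holds. Moreover,

$$Q=2(B^2-B_\nu^2)\ge0,\qquad R=2\Lambda+2B^2,\qquad \Lambda W\ge\kappa_0A_0(1+\vartheta s).$$

The first two relations ensure that (3.7) and (2.5) remain valid. If $H_0$ is cosmological, then $s\le1$, and the third relation has the direction needed to deduce (3.8). Hence (1.3) holds for any static arrangement of magnetic black holes inside a cosmological horizon.

For $\vartheta\ge1$ and $s\le1$ we have

$$\gamma\ge\frac{1+2\sqrt s-s}{1+s}\ge1.$$

Thus $\Gamma\le e^{-S_b}$ whenever the black holes are on average at least as hot as the cosmological horizon. This covers every regular instanton of this kind, including the lukewarm and charged Nariai solutions used in Ref. [1]. For arbitrary $\vartheta$, Eq. (3.8) gives $z\ge1+2s^{3/2}\ge3s$, so the area bound (3.15) holds as well.

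The temperature bound (3.3) does not carry over. This is to be expected, since a nearly extremal black hole can be arbitrarily cold.

## 5 Summary and Conclusions

We have bounded the semiclassical creation rate for static configurations of any number of black holes, without assuming spherical symmetry. In vacuum, every such configuration is suppressed. Its rate obeys (1.3), which is an equality exactly for the Schwarzschild–de Sitter family. If there is a cosmological horizon, the rate is at most $e^{-S_b}$, and the Bousso–Hawking rate is the unique case of equality. The last bound survives the addition of a static inflaton, with an explicit correction. It also holds for regular non-extremal magnetic instantons with a cosmological horizon.

These are statements about the exponent for each instanton. We have not computed prefactors or summed over instantons, and we have not treated rotation. Two questions remain open even in the static vacuum case. One is whether (3.16) holds without the condition on $\vartheta$, which would amount to a de Sitter version of the Penrose inequality. The other is whether every regular static instanton with black holes has $\Gamma\le e^{-\pi/\Lambda}$.

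## Appendix

We show here that equality in (3.8) implies that the solution belongs to the Schwarzschild–de Sitter family. We already know that $H_0$ is a round sphere. Since $\gamma>-1$, equality gives $z>1$, so its radius is less than $L$. Exactly one member of the family has a horizon of this radius. We call it the model, and normalise its potential so that this horizon has surface gravity $\kappa_0$.

Near $H_0$ write $g=dr^2+q(r)$, where $q(r)$ is a metric on $H_0$ with connection $D$ and Gauss curvature $\mathcal K$. Eqs. (2.1) imply

$$q''+\frac{V'}{V}q'=2(\mathcal K-\Lambda)q-\frac{2DDV}{V}+q'q^{-1}q'-\tfrac12{\rm tr}(q^{-1}q')\,q', \tag{A.1}$$

$$V''+\tfrac12{\rm tr}(q^{-1}q')\,V'+D^2V=-\Lambda V. \tag{A.2}$$

Expand $q=\sum q_nr^n$ and $V=\kappa_0r\sum v_nr^n$, where $v_0=1$ and $q_1=v_1=0$. For $n\ge2$, the terms of order $r^{n-2}$ in (A.1) express $n^2q_n$ through coefficients of lower order. The terms of order $r^{n-1}$ in (A.2) then express $n(n+1)v_n$ through $q_n$ and coefficients of lower order. By induction, $q_0$ and $\kappa_0$ determine both series, which therefore agree with those of the model.

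Static vacuum solutions with a cosmological constant are real analytic, including at non-degenerate horizons [26]. Thus $g$ and the odd extension of $V$ are analytic on the double of $\mathcal M$. So are their pull-backs by the normal exponential map of $H_0$. These pull-backs must agree with the model for all $0\le r\le d$, where $d$ is the distance between the two horizons of the model.

Since $V>0$ for $0<r<d$ and $V=0$ at $r=d$, the exponential map is a local isometry from the static region of the model to $\mathcal M$ which takes boundary to boundary. Both spaces are compact and connected, so it is a covering. Because $\mathcal M$ has a horizon other than $H_0$, the surface $r=d$ must cover that horizon. Then $H_0$ is covered only once, and the map is an isometry preserving $V$.
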